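\documentclass[onecolumn,amsmath,amssymb,aps,pre]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tie}{\operatorname{tie}}
\newcommand{\F}{\mathcal{F}}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Symmetry and Its Fluctuations in Growing Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit law of the number of automorphisms of trees grown by mixed uniform and preferential attachment, and show that the Barab\'asi--Albert rule is a critical point. For weaker preference, the logarithm of the group size has Gaussian fluctuations of order $\sqrt N$. At the critical point it is asymptotically Gaussian with variance $(\pi^2/3-2)N\log N$. For stronger preference its fluctuations are larger and not Gaussian. We also prove that the exponential growth rate of the group increases strictly with the strength of preference, as MacArthur and Anderson observed numerically, and that their proposed link with the random Fibonacci sequences fails.
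\end{abstract}

\maketitle

\section{Introduction}

Almost all graphs are asymmetric \cite{ER}, but many real networks have very large automorphism groups \cite{MA,MSA}. MacArthur and Anderson \cite{MA} attributed part of this symmetry to tree-like growth. Their simulations indicated that the group of a growing tree is exponentially large, that preferential attachment raises the growth rate, and that two values of the rate are given by Viswanath's constant \cite{Vis}. Here we prove the first two statements, show that the third is false, and find the fluctuations around exponential growth.

For variants of their model with several edges per new vertex, symmetry persists with positive probability at two edges \cite{MJKS} and disappears under preferential attachment from three edges on \cite{LMS}. For trees, log-normal laws are known for binary trees \cite{BF}, uniform labeled trees \cite{ISZ}, Galton--Watson and P\'olya trees \cite{OW}, and $d$-ary increasing trees \cite{RW}. For uniform attachment, Matthews \cite{Mat} studied the mean, and asymptotic normality falls under a general theorem of Holmgren and Janson \cite{HJ}. The general theorem of Ralaivaosaona and Wagner for preferential attachment \cite{RW} assumes that each vertex makes a bounded contribution, which fails for symmetry at hubs. We know of no earlier limit law for the group size under preferential attachment, and no proof that its growth rate is monotone. M\"onch \cite{Mon} studies monotonicity for depth and height.

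We write $a_N$ for the number of automorphisms of the tree on $N$ vertices. In a rooted tree $T$, the subtree $T_v$ consists of $v$ and its descendants, and $c(v)$ is the number of children of $v$. The \emph{branches} of $T$ are the subtrees at the children of the root. A \emph{shape} is an isomorphism class of rooted trees, and $m_\tau(T)$ is the number of branches of shape $\tau$. The logarithm of the number of automorphisms fixing the root is
\begin{equation}\label{toll}
F(T)=\sum_{v\in T}\ell(T_v),\qquad \ell(T)=\sum_\tau\log m_\tau(T)! .
\end{equation}
Forgetting the root changes this logarithm by at most $\log|T|$.

Table~\ref{tab} summarizes the fluctuations in terms of the strength $\alpha$ of preferential attachment.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lll}
Attachment & Scale of $\log a_N-N\log\sigma(\alpha)$ & Limit\\ \hline
$0\le\alpha<1$ & $\sqrt N$ & Gaussian, positive variance\\
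$\alpha=1$ (Barab\'asi--Albert) & $\sqrt{N\log N}$ & Gaussian, variance $\pi^2/3-2$\\
$1<\alpha<2$ & $N^{\alpha/2}$ & not Gaussian
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}\textbf{The three regimes of symmetry in growing trees.} Here $\sigma(\alpha)=\lim a_N^{1/N}$.}
\end{table}

\section{Symmetry and Preferential Attachment}

We use the tree model of Ref.~\cite{MA}, which builds on Refs.~\cite{BA,Pen}. Start from one edge. When there are $N$ vertices, join a new vertex to $v$ with probability
\begin{equation}\label{model}
\alpha\frac{\deg v}{2(N-1)}+\frac{1-\alpha}{N}.
\end{equation}
Ref.~\cite{MA} takes $0\le\alpha\le1$. These numbers are positive for all $0\le\alpha<2$, and we treat the whole range. Let $v_*=1.131988\ldots$ be Viswanath's constant and $\phi$ the golden ratio. The values suggested in Ref.~\cite{MA} are $\sigma(0)=v_*$ and $\sigma(1)=v_*+1/\phi$.

\begin{theorem}\label{T1}
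For $0\le\alpha<2$, $a_N^{1/N}$ converges almost surely to $\sigma(\alpha)=e^{\mu}$, with $\mu$ given by (\ref{mu}). The function $\sigma$ is strictly increasing on $[0,2)$. Moreover $\sigma(0)>v_*$ and $\sigma(1)>v_*+1/\phi$.
\end{theorem}

\begin{theorem}\label{T2}
(i) If $0\le\alpha<1$, then $(\log a_N-\mu N)/\sqrt N$ converges in law to $\mathcal N(0,\rho^2)$ for some $\rho=\rho(\alpha)>0$.

(ii) If $\alpha=1$, then
\[
\E\log a_N=\mu N-\Big(\frac4{\sqrt\pi}+o(1)\Big)\sqrt N,\qquad
\Var\log a_N\sim\Big(\frac{\pi^2}3-2\Big)N\log N,
\]
and $(\log a_N-\mu N)/\sqrt{N\log N}$ converges in law to $\mathcal N(0,\pi^2/3-2)$.

(iii) If $1<\alpha<2$, then $(\log a_N-\mu N)/N^{\alpha/2}$ converges in probability to the variable $Y$ in (\ref{Y}). This variable is not constant, and $x^{-2}\log\Pr(|Y|>x)\to-\infty$ as $x\to\infty$, so it is not Gaussian.
\end{theorem}

The series for $\mu$ has the usual form for sums over subtrees \cite{RTV,RW}. We believe that the value $\sigma(0)=v_*$ is already rejected in Ref.~\cite{Mat}, and we claim no priority for that inequality.

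Throughout, $p=\alpha/2$, $\beta=1-p$, and $(x)_n$ is the rising factorial. The constants $C$ and $\epsilon>0$ may depend on $p$ and change from line to line.

\subsection{Branches}

We use two auxiliary rooted trees. In $R_n$, which has $n$ vertices, each new vertex chooses its parent $v$ with probability proportional to the \emph{weight} $\beta+pc(v)$. The tree $B_n$ has $n$ edges. It starts from one edge and follows the same rule, except that its root has weight $pc(v)$. The total weights are $n-p$ and $n$. The one-step recursions show that a given vertex has $O(n^p\log n)$ children on average in either tree, and that the root degree $d$ of $B_n$ satisfies $\E d^2\le Cn^{2p}$. Let $\F_t$ be the $\sigma$-field generated by $B_t$, labeled in order of arrival.

\begin{lemma}\label{Lequiv}
If $p>0$, the law of the whole sequence (\ref{model}) is equivalent to that of $(B_{N-1})$, and is equal to it if $p=1/2$. If $p=0$, the sequence is $(B_N)$ with the root, which has one child, deleted.
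\end{lemma}
\begin{pf}
The cases $p=0$ and $p=1/2$ are immediate. Let $p>0$ and $\epsilon=\min(p,\beta)$. With $n$ edges present, both rules choose $v$ with probability at least $\epsilon\deg v/n$. They differ by $O(1/n)$ at the root and by $O(1/n^2)$ at every other vertex. The $\chi^2$ divergence of one step, in either direction, is therefore $O(n^{-2}+(nd_n)^{-1})$, where $d_n$ is the root degree. Under both laws $\E d_{n+1}^{-1}\le(1-\epsilon/(2n))\E d_n^{-1}$, so the expected divergences are summable. By the chain rule, both relative entropies are finite.
\end{pf}

It therefore suffices to study $X_n=F(B_n)$. Almost sure convergence and convergence in probability pass to equivalent laws. So does convergence in law, provided that it holds conditionally on each $\F_m$ with the same limit: approximate the density in $L^1$ by an $\F_m$-measurable one.

Put $w_c=\prod_{i=0}^{c-1}(\beta+ip)$. Each increasing labeled tree has probability $\prod_vw_{c(v)}/(\beta)_{n-1}$ under $R_n$, and $B_n$ has a similar product form. Hence disjoint proper subtrees $T_v$, given their vertex sets and the rest of the tree, are independent copies of $R_{|T_v|}$. We call this the \emph{branching property}. For a shape $\tau$ of size $n$, let $\pi_\tau$ be its probability under $R_n$, and set
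\[
q_n=\frac{(\beta)_{n-1}}{n!},\qquad
f_n=\frac{n!\,q_n}{(1+\beta)_n}=\frac{\beta}{(n-p)(n+1-p)},\qquad
q_\tau=q_n\pi_\tau,\qquad f_\tau=f_n\pi_\tau .
\]
The numbers $f_\tau$ sum to one and form the known limiting law of subtrees \cite{RTV}. A subtree of size $k$ has total weight $k-p$. Since $(2-p)f_1=1$ and $(k+1-p)f_k=(k-1-p)f_{k-1}$, induction on $n$ gives
\begin{equation}\label{count}
\E\,\#\{v\in R_n:|(R_n)_v|=k\}=(n-p)f_k\qquad(k<n).
\end{equation}

\begin{lemma}\label{Lsum}
Let $\omega\ge0$ be a function of shapes with $\E\omega(R_k)+\E\omega(B_k)\le Ck^{1-\epsilon}$. Then $n^{-1}\E\sum_v\omega((B_n)_v)\to\sum_kf_k\E\omega(R_k)<\infty$.
\end{lemma}
\begin{pf}
Condition on the branch sizes $j_1,\dots,j_d$. The root contributes $o(n)$ on average. Its children contribute at most $C\sum j_i^{1-\epsilon}\le Cn^{1-\epsilon}d^\epsilon$, which has mean $o(n)$. By (\ref{count}), the other vertices contribute $\sum_kf_k\E\omega(R_k)\sum_{i:j_i>k}(j_i-p)$. The inner sum lies between $n-kd$ and $n$, so dominated convergence applies.
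\end{pf}

As $\ell(T)$ is at most $\log|T|$ times the root degree, the lemma gives
\begin{equation}\label{mu}
\frac{\E X_n}{n}\to\mu:=\sum_\tau f_\tau\ell(\tau).
\end{equation}
We now regroup this sum by the shape of the repeated branch. Let $h(\lambda)=\E\log m!$, where $m$ is Poisson with mean $\lambda$. Let $Z$ be a gamma variable with mean $1$ and variance $p/\beta$, with $Z=1$ if $p=0$.

\begin{lemma}\label{Lpoi}
We have $\mu=\sum_\tau\mu_\tau$, where
\[
\mu_\tau=\int_0^1\E h(Z\nu_\tau)\,dx,\qquad \nu_\tau=\beta(1-x)^{-p}x^{|\tau|}q_\tau .
\]
\end{lemma}
\begin{pf}
Take $x$ uniform on $(0,1)$ and independent of $Z$. Given both, attach to a root independent Poisson$(Z\nu_\tau)$ numbers of branches of each shape $\tau$. From $\sum q_nx^n=\int_0^x(1-y)^{-\beta}dy$ we get $\E[(\beta Z)^ce^{-Z\sum\nu_\tau}]=w_c(1-x)^{\beta+pc}$. So the resulting tree has a given shape $\tau$, of size $n$ and root degree $c$, with probability
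\[
w_c\prod_{\tau'}\frac{q_{\tau'}^{m_{\tau'}(\tau)}}{m_{\tau'}(\tau)!}\int_0^1x^{n-1}(1-x)^\beta dx
=nq_\tau\frac{(n-1)!}{(1+\beta)_n}=f_\tau .
\]
The first equality holds because $n!q_\tau$ is the sum of $\prod_vw_{c(v)}$ over the increasing labelings of $\tau$. Now take the mean of $\ell$.
\end{pf}

With $m$ as above, $h'(\lambda)=\E\log(m+1)$ and $h''(\lambda)=\E\log\frac{m+2}{m+1}$. Thus $h''$ is positive and decreasing. Jensen's inequality and $\log\frac{m+2}{m+1}\ge1/(m+\frac32)$ give
\begin{equation}\label{hb}
\frac{\lambda}{\lambda+3/2}\le\lambda h''(\lambda)\le h'(\lambda)\le\min\{\lambda\log2,\ \log(1+\lambda)\}.
\end{equation}

\subsection{The random Fibonacci values}

Let $p=0$, so that $\nu_\tau=x^{|\tau|}q_\tau$. Since $h''(\lambda)=\int_0^1e^{-\lambda(1-y)}\frac{y-1}{\log y}dy$, the cubic Taylor polynomial of $h''$ is a lower bound for it. Hence
\[
h(\lambda)\ge\frac{\lambda^2}{2}\log2-\frac{\lambda^3}{6}\log\frac43+\frac{\lambda^4}{24}\log\frac{32}{27}-\frac{\lambda^5}{120}\log\frac{4096}{3645}.
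\]
There are distinct shapes with $(|\tau|,q_\tau)=(1,1)$, $(2,\frac12)$, $(3,\frac16)$, $(3,\frac16)$ and $(4,\frac18)$. Integration gives
\[
\mu>0.10478+0.01647+2(0.00135)+0.00059>0.1245,
\]
whereas $\log v_*<0.1240$.

Let $p=1/2$. Then Poisson$(Z\nu)$ is geometric. With $r=\nu/(1+\nu)$ and Euler's constant $\gamma$,
\[
\tilde h(\nu):=\E h(Z\nu)=\nu\sum_{j\ge1}r^j\log\Big(1+\frac1j\Big)\ge\Big(\nu+\frac12\Big)\log(1+\nu)-\gamma\nu+\Big(\gamma-\frac12\Big)r .
\]
The inequality holds because the numbers $\frac12(\frac1j+\frac1{j+1})-\log(1+\frac1j)$ are positive and sum to $\gamma-\frac12$, and $r^j\le r$.

Put $y=\sqrt{1-x}$ and $z=1-y$. For the one-vertex shape $\bullet$ we have $\nu=(1-y^2)/(2y)$, $1+\nu=(1-z^2/2)/y$ and $r\ge(1-y^2)/2$. Also $-\log(1-z^2/2)\le z^2/2+(\log2-\frac12)z^4$. Integrating against $2y\,dy$ gives
\[
\mu_\bullet\ge\frac{41}{36}-\frac{23}{120}-\frac{47}{210}\Big(\log2-\frac12\Big)-\frac{2\gamma}3+\frac14\Big(\gamma-\frac12\Big)>0.538 .
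\]
For the two-vertex shape, $\nu=(1-y^2)^2/(8y)$ has average above $0.95$ on the set $y<1/4$, which has measure $1/16$. The function $\tilde h$ is convex and increasing, and two terms of its series give $\tilde h(0.95)>0.41$. This shape therefore adds more than $0.025$. So $\mu>0.563$, whereas $\log(v_*+1/\phi)<0.560$.

\subsection{Preferential attachment increases symmetry}

Raising $p$ favors leaves but makes many larger shapes rarer. We show that the gain from leaves exceeds the total loss. Let $D$ denote the lower right derivative in $p$, and write $f_\tau'=\partial_pf_\tau$.

The variable $Z$ increases with $p$ in convex order, because $\Gamma_k/k$ is a reversed martingale for a gamma process $\Gamma_k$. As $h$ is convex, for $\tilde p>p$ we have
\[
\mu_\tau(\tilde p)-\mu_\tau(p)\ge\int_0^1\E[Zh'(Z\nu_\tau)]\,\big(\nu_\tau(\tilde p)-\nu_\tau(p)\big)\,dx ,
\]
with the expectation taken at $p$. Divide by $\tilde p-p$, pass to the limit by dominated convergence, and absorb the factor $Z$ by size-biasing. For $n=|\tau|$ this gives
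\begin{equation}\label{der}
D\mu_\tau\ge q_\tau\E\big[x^nh'(\lambda_\tau)(s-1/\beta+\partial_p\log q_\tau)\big],\qquad
\lambda_\tau=Ve^{ps}x^nq_\tau .
\end{equation}
Here $s$ is exponential with rate $\beta$, $x=1-e^{-s}$, and $V$ is an independent gamma variable with mean $1$ and variance $p$.

Let $\E_n$ denote expectation after tilting by $x^n$. Since $f_\tau=q_\tau\E x^n$, the last factor in (\ref{der}) has $\E_n$-mean $f_\tau'/f_\tau$. Both this factor and $h'(\lambda_\tau)$ increase with $s$, so they are positively correlated. Thus $D\mu_\tau\ge f_\tau'\eta_\tau$, where $\eta_\tau=\E_nh'(\lambda_\tau)$. Writing $z_-=\max(-z,0)$, we shall prove
\begin{equation}\label{GL}
\beta D\mu_\bullet\ge\mathcal G:=\frac{3^{-\beta^2}}{2\beta(1+\beta)},\qquad
\mathcal L:=\sum_{|\tau|\ge2}(\beta f_\tau')_-\,\eta_\tau\le0.99\,\mathcal G .
\end{equation}
This suffices. Each $\mu_\tau$ is continuous on $[0,1)$, by uniform integrability and the bound $h(\lambda)\le C_\epsilon\lambda^{1+\epsilon}$ for small $\epsilon$. By (\ref{GL}), every sum $\sum_{|\tau|\le k}\mu_\tau$ has lower right derivative at least $1/1200$. Letting $k\to\infty$ gives $\mu(\tilde p)-\mu(p)\ge(\tilde p-p)/1200$.

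\medskip\noindent\textit{The gain.}
Put $y=e^{ps}x$ and $W(s)=x\,\E_Vh'(Vy)$. By (\ref{der}) and integration by parts, $\beta D\mu_\bullet\ge\E[(\beta s-1)W]=\E[sW']$. By (\ref{hb}), and Jensen's inequality for the size-biased $V$,
\[
W'\ge(px+2e^{-s})\,\E_V\frac{Vy}{Vy+3/2}\ge\frac{px+2e^{-s}}{1+p+3/(2y)} .
\]
The variable $Q=s(px+2e^{-s})$ has $\E Q=1/(\beta(1+\beta))$ and $\E[Q/y]=\beta(p+\pi^2/3-2)\le\beta(2.29-\beta)$. The Cauchy--Schwarz inequality gives
\[
\E[sW']\ge\frac{1}{\beta(1+\beta)\,[\,2-\beta+\frac32\beta^2(1+\beta)(2.29-\beta)\,]} .
\]
The bracket is at most $2-\beta+4.06\beta^2\le2+2.19\beta^2+1.2\beta^4\le2\cdot3^{\beta^2}$, where we used $1.87\beta-1.2\beta^3<1$. This proves the first half of (\ref{GL}).

\medskip\noindent\textit{The loss for $p\le1/2$.}
Let $n=|\tau|\ge2$, and let $I(\tau)$ count the vertices that have children. The product form gives
\[
\beta\frac{f_\tau'}{f_\tau}=\sum_v\sum_{i=0}^{c(v)-1}\frac{\beta(i-1)}{\beta+ip}+\sum_{j=1}^n\frac\beta{j+\beta}\ge-(I(\tau)-1)-J,\qquad
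J=\frac{2-\beta^2}{(1+\beta)(2+\beta)} .
\]
By (\ref{count}) with $k=1$,
\begin{equation}\label{I}
\E I(R_n)-1=(n-2)\beta/(1+\beta).
\end{equation}
The maximum of $\log(1+\lambda)/\sqrt\lambda$ is below $0.81$. So (\ref{hb}) yields $h'(\lambda)\le C_\beta\lambda^\beta$ with $C_\beta=(\log2)^{2\beta-1}0.81^{2-2\beta}$. For $0<\kappa\le1$, the beta function satisfies $\kappa\mathrm B(a+1,\kappa)\le(a+1)^{-\kappa}$, since the left side is log-convex in $\kappa$ with equality at both ends. As $\E V^\beta\le1$,
\[
f_\tau\eta_\tau\le C_\beta q_\tau q_n^\beta\,\E[x^{n(1+\beta)}e^{p\beta s}]\le C_\beta\pi_\tau q_n^{1+\beta}\beta^{-1}\big(n(1+\beta)\big)^{-\beta^2}.
\]
Bernoulli's inequality, applied to $q_n/q_{n-1}=1-(1+p)/n$, gives $q_n\le(\beta/2)(2/n)^{1+p}$. For $\beta\in[\frac12,1]$ we also have $(\beta/2)^\beta\le\frac12$ and $2+2\beta\ge3$. With $\zeta_a=\sum_{n\ge2}(2/n)^a$, these bounds combine to
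\[
\mathcal L\le\frac{C_\beta}{4}\,3^{-\beta^2}\Big[J\zeta_{2+\beta}+\frac{2\beta}{1+\beta}(\zeta_{1+\beta}-\zeta_{2+\beta})\Big].
\]
By Euler--Maclaurin summation, $\zeta_a=\frac2{a-1}+\frac12+\frac a{24}-\theta\frac{(a)_3}{5760}$ for some $\theta\in[0,1]$. Hence $\zeta_{1+\beta}-\zeta_{2+\beta}\le\frac{2}{\beta(1+\beta)}$ and $\zeta_{2+\beta}\le\frac2{1+\beta}+\frac58\le1.175\frac{2+\beta}{1+\beta}$. Therefore
\[
\frac{\mathcal L}{\mathcal G}\le\frac{C_\beta}2\cdot\frac{\beta(6.35-1.175\beta^2)}{1+\beta}.
\]
The first factor decreases in $\beta$ and the second increases. The product is at most $0.405\times2.44$ on $[\frac12,\frac34]$ and at most $0.375\times2.59$ on $[\frac34,1]$. Both are below $0.99$.

\medskip\noindent\textit{The loss for $p\ge1/2$.}
Under $\E_n$, $e^{-s}$ has law Beta$(\beta,n+1)$. So $s=s_0+\dots+s_n$, with independent exponentials $s_j$ of rate $j+\beta$. For $n\ge2$ put
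\[
z_n=q_n\E e^{p(s_1+\dots+s_n)}=q_n\frac{(1+\beta)_n}{(2\beta)_n}.
\]
Then $z_2=\frac{(1+\beta)(2+\beta)}{4(1+2\beta)}\le\frac12$ and $z_n/z_{n-1}=\frac{(n-2+\beta)(n+\beta)}{n(n-1+2\beta)}<1$. By (\ref{hb}) and Jensen's inequality,
\[
\eta_\tau\le p\,\E s_0+\log(\E e^{-ps_0}+z_n)=p/\beta+\log(\beta+z_n)\le p/\beta .
\]

Next write $f_\tau'/f_\tau=f_n'/f_n+\pi_\tau'/\pi_\tau$. We have $f_n'<0$ for $n\ge2$, so $\sum_{n\ge2}(f_n')_-=f_1'=(1+\beta)^{-2}$. Under $R_n$, the score $\beta\pi_\tau'/\pi_\tau$ is a sum of martingale differences, one for each step after the first. Each is the centered value of $\beta(c-1)/(\beta+pc)$, where $c$ counts the children of the chosen parent. This quantity equals $-1$ if $c=0$ and lies in $[0,1]$ otherwise. With $t$ vertices present, its conditional mean is $-\beta/(t-p)<0$. Its second moment is therefore at most $2\Pr(c=0)$.

By (\ref{I}), the score has variance at most $2(n-2)\beta/(1+\beta)$. Its mean negative part is at most half its standard deviation. Summation by parts gives
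\[
\sum_{n\ge2}f_n\sqrt{n-2}\le\beta\sum_{j\ge1}\frac{\sqrt j}{(j+1)(j+2)}=\beta\sum_{j\ge1}\frac{\sqrt j-\sqrt{j-1}}{j+1}\le\beta\Big(\frac12+\frac\pi4\Big)<1.29\beta .
\]
Altogether,
\[
\frac{\mathcal L}{\mathcal G}\le2\cdot3^{\beta^2}\cdot p\beta\cdot\Big[\frac1{1+\beta}+1.29\sqrt{\beta(1+\beta)/2}\Big].
\]
Each factor is nondecreasing for $\beta\in(0,\frac12]$, and the product at $\beta=\frac12$ is below $0.96$. This completes the proof of (\ref{GL}).

\subsection{Orbits}

Let $O_T(v)$ be the orbit of $v$ under the automorphisms of $T$ that fix the root. A branch is \emph{tied} if another branch at the same vertex has the same size. A vertex is \emph{free} if it lies in no tied branch of any subtree.

\begin{lemma}\label{Lorb}
(a) For each $r\ge1$, $\E\sum_v\log^r|O_{B_n}(v)|\le C_rn$.

(b) There is $L\ge3$ such that, for large $n$, $B_n$ has on average at least $\epsilon n$ free vertices with subtree size in $[L,2L)$.
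\end{lemma}
\begin{pf}
Let $\tie(T)$ be the total size of the tied branches at the root of $T$. Consider $B_n$ (put $\theta=0$) or $R_{n+1}$ (put $\theta=\beta$), and let $N_k$ count its branches of size $k$. If $\theta=p=0$ there are no ties. Otherwise the product form gives, for $k\le n/2$,
\begin{align*}
\E N_k&=q_k\frac{n!}{(\theta+1)_{n-1}}\frac{(\theta+p)_{n-k}}{(n-k)!}\le Ck^{-1-p}n^p,\\
\E N_k(N_k-1)&=(\theta+p)q_k^2\frac{n!}{(\theta+1)_{n-1}}\frac{(\theta+2p)_{n-2k}}{(n-2k)!}\le Ck^{-2-2p}n^{1-\theta}(n-2k+1)^{\theta+2p-1}.
\end{align*}
Multiply by $k$ and sum, using the first bound for $k\le\sqrt n$ and the second for larger $k$. This gives $\E\tie\le C(n^{1-\beta/2}+n^p\log n)\le Cn^{1-\beta/2}$.

If $v$ is not fixed, let $z$ be its nearest fixed ancestor. The orbit of $v$ lies in $T_z$, and $v$ lies in a tied branch of $T_z$. So (a) follows from Lemma~\ref{Lsum} with $\omega(T)=\tie(T)\log^r|T|$.

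For (b), the vertices with subtree size in $[L,2L)$ have limiting mean density at least $\epsilon/L$. Let $\omega(T)$ count such vertices in the tied branches at the root of $T$. By (\ref{count}), a branch of size $j$ contains at most $Cj/L$ of them on average. Thus $\E\omega(R_k)+\E\omega(B_k)\le Ck^{1-\beta/2}/L$, and $\omega(R_k)=0$ for $k\le L$. By Lemma~\ref{Lsum}, those that are not free have density at most $CL^{-1-\beta/2}$. The constants do not depend on $L$, so any large $L$ works.
\end{pf}

\subsection{The effect of one attachment}

The tree $B_n$ can also be grown by a form of redirection \cite{KR}. Choose a uniform edge, and attach the new vertex to its end nearer the root with probability $p$, and to its other end otherwise. Call the new edge an offspring of the chosen edge. The $m$ edges of $B_m$ found $m$ \emph{families}, whose sizes form a P\'olya urn. Given $\F_m$ and the sizes $n_i$, the families are independent copies of $B_{n_i}$.

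Fix $t<n$. Let $u$ be the vertex of $B_t$ that receives edge $t+1$, and let $c_t$ be its number of children in $B_t$. Let $S$ be the family of edge $t+1$ in $B_n$, and let $T$ be the union of the other $t$ families. Then $B_n$ is $T$ with the root of $S$ glued to $u$. Given $\F_t$, the pair $(T,S)$ is independent of $u$. Given its number $j$ of edges, $T$ has the law of $B_j$.

The stabilizer of $u$ is the product of the group of the subtree at $u$ and a group that does not depend on that subtree. The orbit--stabilizer formula therefore gives
\begin{gather}
X_n=F(T)+F(S)+K_t+\Lambda_t,\label{glue}\\
K_t=\sum_\tau\log\binom{m_\tau(T_u)+m_\tau(S)}{m_\tau(S)},\qquad
\Lambda_t=\log\frac{|O_{B_n}(u)|}{|O_T(u)|}.\nonumber
\end{gather}
The first two terms do not depend on $u$. Hence the martingale differences $\Delta_t=\E[X_n|\F_{t+1}]-\E[X_n|\F_t]$ satisfy
\begin{equation}\label{Delta}
\Delta_t=\E[K_t+\Lambda_t|\F_{t+1}]-\E[K_t+\Lambda_t|\F_t].
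\end{equation}

Put $b_n=\Gamma(n+p)/\Gamma(n)\sim n^p$, $\bar p=\max(p,\frac14)$ and $H_x=\sum_{j\ge1}(\frac1j-\frac1{j+x})$. For $p>0$, let $pA_t$ be the weight of $u$ in $B_t$. Lemma~\ref{Lsum}, applied to $(1+c)\log^r(2+c)$ with $c$ the root degree, shows that
\begin{equation}\label{cmom}
\sup_t\E\log^r(2+c_t)<\infty\qquad\text{for every }r\ge1.
\end{equation}

\begin{lemma}\label{Lkey}
(a) $\sum_{t<n}\|\Lambda_t\|_4^2\le Cn$.

(b) $0\le\E[K_t|\F_{t+1}]\le C(n/t)^{\bar p}\log(2+c_t)$.

(c) If $p>0$, then $(b_{t+1}/b_n)\E[K_t|\F_{t+1}]-H_{A_t}\to0$ as $n/t\to\infty$, uniformly over histories in which $c_t$ is at most a given constant.
\end{lemma}
\begin{pf}
(a) The orbit of a vertex is no larger than that of any of its children. So Lemma~\ref{Lorb}(a) gives $\sum_t\E\log^4|O_{B_n}(u)|\le Cn$, and Cauchy--Schwarz handles this part of $\Lambda_t$. Given $T$, a vertex with $c$ children in $T$ equals $u$ with probability at most $(1+c)/t$. Thus $\E\log^8|O_T(u)|\le Cn/t$, and this part contributes at most $C\sum_t(n/t)^{1/4}\le Cn$.

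(b) Let $d$ and $d'$ be the numbers of children of $u$ in $T$ and in $S$. By Vandermonde's identity,
\[
K_t\le\log\binom{d+d'}{d'}\le(d+d')\log(d+d')-d\log d-d'\log d'.
\]
The right side is increasing, concave and homogeneous of degree one in $(d,d')$. Let $p>0$, $A=A_t$ and $g=b_n/b_{t+1}$. Given $\F_{t+1}$, we have $\E d\le Ag$ and $\E d'=g$, so Jensen's inequality gives the bound $g(1+\log(1+A))$. If $p=0$, then $d'=1$, $K_t\le\log(1+d)$ and $\E d\le c_t+\log(n/t)$.

(c) Condition on $\F_{t+1}$. Let $M$ be the number of children that $u$ acquires after time $t+1$, so that $\E M=(A+1)(g-1)$. Let $M_\tau$ of them carry a branch of shape $\tau$ in $B_n$.

We may generate each step by choosing the parent first and the responsible edge afterwards. Given the labeled tree $B_n$, these $M$ children are then assigned to $S$ or $T$ by a P\'olya urn with initial weights $(1,A)$. Equivalently, they go to $S$ independently with a common probability $U$ of law Beta$(1,A)$. Let $\chi(m)=\E\log\binom m{\mathrm{Bin}(m,U)}$. By Stirling's formula,
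\[
\frac{\chi(m)}m\to\E[-U\log U-(1-U)\log(1-U)]=\frac{H_A}{A+1}.
\]
Each of the $c_t+1$ older children multiplies a binomial coefficient by a factor between $1$ and $M+c_t+1$. Hence
\[
\sum_\tau\chi(M_\tau)\le\E[K_t|B_n]\le\chi(M)+(c_t+1)\log(M+c_t+1).
\]
The right side has mean $(H_A+o(1))g$ as $g\to\infty$.

For the left side, fix $\delta\in(0,1)$ and $L$. On average at most $C\delta^p(A+1)g$ of the $M$ children arrive before time $\delta n$. A vertex arriving at time $j$ has mean subtree size $p+\beta n/j\le n/j$. By Markov's inequality,
\[
\E\sum_{|\tau|>L}M_\tau\le\big(C\delta^p+(\delta L)^{-1}\big)(A+1)g .
\]
There are finitely many shapes with $|\tau|\le L$. For these we use $\chi(m)\ge(H_A/(A+1)-\delta)m-C_{A,\delta}$. Let $g\to\infty$, then $L\to\infty$, then $\delta\to0$. The estimates depend on the history only through $c_t$ and $A$, which take finitely many values.
\end{pf}

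By (\ref{Delta}) and part (b), $|\Delta_t|\le C(n/t)^{\bar p}\log n$. The squares of these bounds sum to $O(n^{2-\epsilon})$. Azuma's inequality, the Borel--Cantelli lemma and (\ref{mu}) give $X_n/n\to\mu$ almost surely. This completes the proof of Theorem~\ref{T1}.

\subsection{Fluctuations}

\noindent\textit{The mean.}
For $t=1$, the size of $T$ is uniform on $\{1,\dots,n-1\}$. So (\ref{glue}) is a recursion of Quicksort type. Such recursions change behavior when the added term reaches order $\sqrt n$ \cite{HN}. Here the added term depends on both parts, which is why we need (\ref{Delta}). We use the elementary fact that
\begin{equation}\label{rec}
x_n=k_n+\frac2{n-1}\sum_{j<n}x_j,\quad x_1=k_1
\qquad\Longrightarrow\qquad
x_n=k_n+2n\sum_{j<n}\frac{k_j}{j(j+1)}.
\end{equation}
For $x_n=\E X_n$ we have $k_n=\E(K_1+\Lambda_1)=O(n^{\bar p})$, and so $\E X_n=\mu n+O(n^{\bar p})$. If $p>0$, then $A_1$ equals $1$ with probability $p$ and $\beta/p$ otherwise. Lemma~\ref{Lkey}(c) and $|\Lambda_1|\le\log n$ give $k_n\sim(p+\beta H_{\beta/p})n^p/\Gamma(2+p)$. Therefore
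\begin{equation}\label{mean}
\E X_n-\mu n=k_n-2n\sum_{j\ge n}\frac{k_j}{j(j+1)}\sim-\kappa_pn^p,\qquad
\kappa_p=\frac{p/\beta+H_{\beta/p}}{\Gamma(1+p)} .
\end{equation}
In particular $\kappa_{1/2}=4/\sqrt\pi$.

\medskip\noindent\textit{Proof of Theorem~\ref{T2}(i).}
Here $\bar p<1/2$. Burkholder's and Minkowski's inequalities, with (\ref{cmom}) and Lemma~\ref{Lkey}, give
\begin{equation}\label{four}
\|X_n-\E X_n\|_4^2\le C\sum_t\|\Delta_t\|_4^2\le Cn .
\end{equation}
Take $t=1$ in (\ref{glue}), subtract $\mu n$, and square. Since $K_1\le d'\log n$, we have $\|K_1+\Lambda_1\|_2\le Cn^p\log n$. Also $T$ and $S$ are independent given their sizes. So $x_n=\E(X_n-\mu n)^2$ satisfies (\ref{rec}) with $k_n=O(n^{2\bar p}+n^{1/2+p}\log n)=O(n^{1-\epsilon})$. It follows that $n^{-1}\Var X_n$ has a finite limit $\rho^2$.

To see that $\rho>0$, use Lemma~\ref{Lorb}(b) to choose $k\in[L,2L)$ with at least $\epsilon n/L$ free vertices of subtree size $k$ on average. Condition on the vertex sets of all subtrees of size $k$ and on the rest of the tree. This determines which of their roots are free. Condition also on the subtrees whose roots are not free. The remaining ones are independent copies of $R_k$. They lie in no tied branch, so their shapes affect no term of (\ref{toll}) outside them. Hence $\Var X_n\ge(\epsilon n/L)\Var F(R_k)$. The last variance is positive, since $R_k$ can be a path or a star.

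Now fix $m$, and split $B_n$ into the $m$ families of $B_m$, of sizes $n_i$. A vertex outside $B_m$ has the same subtree in $B_n$ as in its family. The vertices of $B_m$ contribute $O(n^p\log^2n)$ on average to (\ref{toll}), both in $B_n$ and in the families. So $X_n$ differs from the sum of $F$ over the families by $o(\sqrt n)$ in $L^1$.

Given $\F_m$ and the sizes, that sum has independent terms, mean $\mu n+o(\sqrt n)$ and variance $\rho^2n+o(n)$. Lyapunov's estimate and (\ref{four}) show that, for each real $\theta$,
\[
\limsup_n\Big|\E\big[e^{i\theta(X_n-\mu n)/\sqrt n}\big|\F_m\big]-e^{-\rho^2\theta^2/2}\Big|
\le C_\theta\limsup_n\E\sum_i(n_i/n)^{3/2}\le C_\theta\sqrt{\frac2{m+1}}.
\]
The last step uses Cauchy--Schwarz and $\E\sum(n_i/n)^2\to2/(m+1)$. Letting $m\to\infty$ proves the normal limit conditionally on any fixed $\F_{m_0}$, as required. \hfill$\square$

\medskip\noindent\textit{Proof of Theorem~\ref{T2}(ii) and (iii).}
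Let $p\ge1/2$. Define the martingale
\[
Y_n=\sum_{t<n}\frac{\xi_t}{b_{t+1}},\qquad \xi_t=H_{A_t}-\E[H_{A_t}|\F_t].
\]
By (\ref{Delta}), (\ref{cmom}) and Lemma~\ref{Lkey}(b,c),
\[
\|\Delta_t-b_n\xi_t/b_{t+1}\|_2\le(n/t)^p\varepsilon(n/t)+\|\Lambda_t\|_2
\]
for a bounded function $\varepsilon$ that tends to zero at infinity. These errors are martingale differences, so they are orthogonal. With Lemma~\ref{Lkey}(a) we obtain
\begin{equation}\label{approx}
\|X_n-\E X_n-b_nY_n\|_2^2=
\begin{cases}o(n\log n),&p=1/2,\\ o(n^{2p}),&p>1/2.\end{cases}
\end{equation}

Let $p=1/2$. Then $A_t$ is the degree of the chosen vertex. The proportion of vertices of degree $j$ tends almost surely to $4/(j(j+1)(j+2))$ \cite{Mori}. So the law of $A_t$ given $\F_t$ tends to that of a variable $A$ with $\Pr(A\ge j)=2/(j+1)$. Using Euler's sum $\sum H_j/(j(j+1))=\pi^2/6$, we find
\[
\E H_A=\sum_{j\ge1}\frac2{j(j+1)}=2,\qquad
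\E H_A^2=\sum_{j\ge1}\Big(\frac{2H_j}j-\frac1{j^2}\Big)\frac2{j+1}=\frac{\pi^2}3+2 .
\]
By (\ref{cmom}), $\E[\xi_t^2|\F_t]\to\pi^2/3-2$ in $L^1$, and $\sum_t\E\xi_t^4/b_{t+1}^4<\infty$. As $b_t^2\sim t$, the conditional variances of the increments of $Y_n/\sqrt{\log n}$ have a sum that tends to $\pi^2/3-2$ in $L^1$, and Lyapunov's condition holds. The martingale central limit theorem \cite{HH} gives the normal limit, also conditionally on each $\F_m$. Together with (\ref{mean}) and (\ref{approx}), this proves (ii).

Let $p>1/2$. Then $Y_n$ converges almost surely and in $L^2$. By (\ref{mean}) and (\ref{approx}), $(X_n-\mu n)/n^p$ converges in $L^2$ to
\begin{equation}\label{Y}
Y=-\kappa_p+\sum_{t\ge1}\frac{\Gamma(t+1)}{\Gamma(t+1+p)}\,\xi_t .
\end{equation}
As $H_{\beta/p}\ne H_1$, we have $\Var Y\ge\Var\xi_1/b_2^2>0$. Regard $Y$ as a fixed function of the sequence of trees. By Lemma~\ref{Lequiv}, it is also the limit in probability under (\ref{model}), and is not constant there.

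Finally, $|\xi_t|\le C\log(t+1)$ always. Under (\ref{model}) its conditional mean is $O(t^{-1}\log(t+1))$, because the two rules differ by $O(1/t)$ in total variation. So for each $m$, $Y$ is a bounded variable plus a sum of martingale differences bounded by $Ct^{-p}\log(t+1)$, $t>m$. The sum of the squares of these bounds tends to zero as $m\to\infty$. Azuma's inequality now gives $x^{-2}\log\Pr(|Y|>x)\to-\infty$. \hfill$\square$

\section{Conclusions}

Preferential attachment strictly increases the growth rate of symmetry in these trees, because the gain from repeated leaves outweighs the loss from all larger branches together. It also changes the source of the fluctuations. For $\alpha<1$ they come from many nearly independent parts of the tree. For $\alpha>1$ they are fixed by the early attachments. At the Barab\'asi--Albert point every scale of time contributes equally, which produces the factor $\log N$ in the variance. The negative correction (\ref{mean}) shows that large finite trees underestimate $\log\sigma(1)$ on average, and the proposed Fibonacci value errs in that direction.

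We have not found closed forms for $\sigma(\alpha)$ or $\rho(\alpha)$. It would also be interesting to know whether $\E\log a_N$ is monotone in $\alpha$ for every fixed $N$, and whether the growth rate remains monotone for nonlinear attachment rules.

\end{document}
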